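# A short proof that Carleson's ε-coefficients characterize $C^{1,\alpha}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolsa and Wang proved that a bounded open set with Ahlfors regular boundary is of class $C^{1,\alpha}$, $0<\alpha<1$, if and only if its Carleson-type coefficients satisfy $\varepsilon(x,r)\le Cr^\alpha$. We give a short, self-contained and elementary proof, based on reflections through boundary points. It also covers $\alpha=1$. One further short argument removes the Ahlfors regularity hypothesis, which answers a question of Casey, Engelstein and Toro.

## 1. Introduction

Let $n\ge1$ and $d=n+1$, and write $S(x,r)=\partial B(x,r)$. For disjoint open sets $\Omega^+,\Omega^-\subset\mathbb R^d$, Fleschler, Tolsa and Villa [FTV1] defined
$$
\varepsilon(x,r)=\frac1{r^n}\inf_{H^+}\mathcal H^n\Big(\big((S(x,r)\cap H^+)\setminus\Omega^+\big)\cup\big((S(x,r)\cap H^-)\setminus\Omega^-\big)\Big).\tag{1}
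$$
The infimum is over open half-spaces $H^+$ with $x\in\partial H^+$, and $H^-=\mathbb R^d\setminus\overline{H^+}$. For a single open set $\Omega$, we write $\varepsilon_\Omega$ for the coefficient of the pair $\Omega^+=\Omega$, $\Omega^-=\mathbb R^d\setminus\overline\Omega$.

Write points as $z=(z',z_d)\in\mathbb R^n\times\mathbb R$. An open set $\Omega$ is *of class $C^{1,\alpha}$* if near each boundary point, in suitable orthonormal coordinates, it coincides with $\{z_d>f(z')\}$ for a function $f$ with $\alpha$-Hölder gradient. A closed set $\Gamma$ is *$n$-Ahlfors regular* if $\mathcal H^n(\Gamma\cap B(x,r))$ is comparable to $r^n$, uniformly for $x\in\Gamma$ and $0<r\le\operatorname{diam}\Gamma$.

**Theorem A** (Tolsa–Wang [TW, Theorem 1.1]). *Let $\Omega\subset\mathbb R^{n+1}$ be a bounded open set with $n$-Ahlfors regular boundary, and let $0<\alpha<1$. Then $\Omega$ is of class $C^{1,\alpha}$ if and only if there is a constant $C$ such that*
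$$
\varepsilon_\Omega(x,r)\le Cr^\alpha\qquad\text{for all }x\in\partial\Omega,\quad 0<r\le\operatorname{diam}\partial\Omega .
$$

### Previous results

Jaye, Tolsa and Villa [JTV] proved Carleson's $\varepsilon^2$-conjecture in the plane, and [FTV1] extended it to higher dimensions. Casey [C] showed that decay of order $r^\alpha$ of Carleson's original coefficient makes a planar Jordan domain $C^{1,\alpha/16}$.

Casey, Engelstein and Toro [CET] obtained $C^{1,\beta}$ regularity, for some $\beta>0$, for arbitrary pairs of disjoint open sets in all dimensions. They assume power decay of a stronger, spectral coefficient. They leave open whether decay of (1) suffices [CET, §1.1].

The only earlier proof of Theorem A that I know is the one in [TW]. It obtains Reifenberg flatness from a flatness lemma of [FTV1] and the corkscrew theorem of Casey, Tolsa and Villa [CTV]. It then builds an approximating Lipschitz graph by a stopping time on David–Semmes cubes. Two Littlewood–Paley absorption arguments give small slope and then the sharp exponent. In the plane, [TW] also treats $\alpha=1$.

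### What is new

Section 2 is a complete proof of Theorem A that uses none of these tools. It needs only Fubini's theorem, Taylor's formula, mollification, and the extension of real-valued Lipschitz functions.

The method also gives a stronger theorem. Put $u=1$ on $\Omega$ and $u=-1$ on $\mathbb R^d\setminus\Omega$.

**Theorem B.** *Let $\Omega\subset\mathbb R^d$ be any open set and let $0<\alpha\le1$. Consider the following conditions.*

*(a) There are $C,r_0>0$ such that $\varepsilon_\Omega(x,r)\le Cr^\alpha$ for all $x\in\partial\Omega$ and $0<r\le r_0$.*

*(b) There is $M>0$ such that*
$$
\int_{|z|<r}|u(x+z)+u(x-z)|\,dz\le Mr^{d+\alpha}\qquad\text{for all }x\in\partial\Omega,\quad r>0.\tag{S}
$$

*(c) $\Omega$ is of class $C^{1,\alpha}$.*

*Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c). If $\partial\Omega$ is compact, the three conditions are equivalent.*

The next statement answers the question of [CET].

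**Corollary C.** *Let $\Omega^+,\Omega^-\subset\mathbb R^d$ be disjoint open sets and let $0<\alpha\le1$. Suppose that $\varepsilon(x,r)\le Cr^\alpha$ for all $x\in\partial\Omega^+\cup\partial\Omega^-$ and $0<r\le r_0$. Then $\partial\Omega^+=\partial\Omega^-$, and both open sets are of class $C^{1,\alpha}$.*

### The idea and its sources

The difficulty with (1) is that the best half-space may turn as $x$ and $r$ vary. We never compare these half-spaces. We use only that reflection through $x$ exchanges $H^+$ and $H^-$, which gives (S).

Repeated reflection shows that a short chord of $\partial\Omega$ stays close to $\partial\Omega$ when it is prolonged. So short chords cannot point at a ball of suitable size that misses $\partial\Omega$. One such ball excludes a cone of directions, and $\partial\Omega$ is locally a Lipschitz graph. On a Lipschitz graph of any slope, (S) is an averaged bound on second differences, and this gives the sharp exponent.

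Lemma 1 is essentially [FTV1, Lemma 3.1], which bounds symmetry coefficients by $\varepsilon$. The conclusion of Lemma 2 is a version, with a rate, of the local symmetry condition of David and Semmes [DS]. Casey [C] also uses a dyadic iteration along a line, subdividing planar chords where we prolong them. Second differences appear in the planar case of [TW, §3], and their relation to Hölder classes is classical [St, Chapter V]. We prove all of these ingredients in the form we need.

The auxiliary result of [TW, §4] on graphs of small slope assumes only that the graph nearly bisects the area of spheres. We neither need nor reprove that result.

## 2. Proof of Theorem A

Throughout, $0<\alpha\le1$, and $\Omega$ is open with nonempty boundary $\Gamma$. Put
$$
\delta(p)=\operatorname{dist}(p,\Gamma),\qquad\gamma=\alpha/d .
$$
The function $\delta$ is $1$-Lipschitz, and $u$ is constant on every connected set that misses $\Gamma$. Since $\varepsilon_\Omega\le\mathcal H^n(S(0,1))$, a bound $\varepsilon_\Omega(x,r)\le Cr^\alpha$ for $r\le r_0$ extends to all $r>0$ with a larger constant.

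**The easy direction.** Let $\Omega$ be of class $C^{1,\alpha}$, with $\Gamma$ compact and inner unit normal $\nu$. Taylor's formula in finitely many charts gives $C,r_0>0$ such that
$$
x\in\Gamma,\quad |z|\le r_0,\quad \pm z\cdot\nu(x)>C|z|^{1+\alpha}\quad\Longrightarrow\quad x+z\in\Omega^\pm .
$$
Take $H^+=\{x+z:z\cdot\nu(x)>0\}$. For $r\le r_0$, the set measured in (1) lies in the band $\{x+z:|z|=r,\ |z\cdot\nu(x)|\le Cr^{1+\alpha}\}$. This band has measure $O(r^{n+\alpha})$, so $\varepsilon_\Omega(x,r)=O(r^\alpha)$ uniformly in $x$.

The converse takes four steps.

### Step 1. Reflections

**Lemma 1.** *If $\varepsilon_\Omega(x,r)\le Cr^\alpha$ for all $x\in\Gamma$ and $r>0$, then (S) holds.*

*Proof.* Fix $x\in\Gamma$, $t>0$ and a half-space $H^+$ with $x\in\partial H^+$. Let $E\subset S(x,t)$ be the set measured in (1). Suppose that $|z|=t$ and that neither of the points $x\pm z$ lies in $E\cup\partial H^+$. Then one of them lies in $\Omega^+$ and the other in $\Omega^-$, so $u(x+z)+u(x-z)=0$. The remaining $z$ have measure at most $2\mathcal H^n(E)$. Taking the infimum over $H^+$ gives
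$$
\int_{|z|=t}|u(x+z)+u(x-z)|\,d\mathcal H^n(z)\le4t^n\varepsilon_\Omega(x,t)\le 4Ct^{n+\alpha}.
$$
Integrate over $0<t<r$. ∎

From now on we assume (S) and make no further use of $\varepsilon_\Omega$. Constants depend only on $d,\alpha,M$ unless we say otherwise. Since $\int_{B(x,r)}u=\frac12\int_{|z|<r}(u(x+z)+u(x-z))\,dz$, we have
$$
\Big|\int_{B(x,r)}u\,\Big|\le Mr^{d+\alpha}\qquad(x\in\Gamma,\ r>0).\tag{2}
$$

**Lemma 2.** *There is $C_1>0$ such that $\delta(2x-y)\le C_1|x-y|^{1+\gamma}$ for all $x,y\in\Gamma$.*

*Proof.* Let $r=|x-y|$ and $\rho=\delta(2x-y)$. Then $\rho\le r$ because $x\in\Gamma$, and we may assume $\rho>0$. The function $u$ is identically $1$ or identically $-1$ on $B(2x-y,\rho)$. Also $B(y,\rho)\subset B(x,2r)$. Hence
$$
|B(y,\rho)|=\Big|\int_{B(y,\rho)}u(2x-w)\,dw\Big|
\le\int_{B(x,2r)}|u(2x-w)+u(w)|\,dw+\Big|\int_{B(y,\rho)}u\,\Big| .
$$
By (S) at $x$ and (2) at $y$, this gives $\rho^d\le Cr^{d+\alpha}$. ∎

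### Step 2. Prolonging a chord

**Lemma 3.** *Let $K=4C_1/(1-2^{-\gamma})$. If $x,y\in\Gamma$ are distinct and $e=(x-y)/|x-y|$, then*
$$
\delta(x+te)\le|x-y|+Kt^{1+\gamma}\qquad\text{for all }t\ge0 .
$$

*Proof.* Put $h=|x-y|$ and $x_m=x+m(x-y)$. It suffices to prove
$$
\delta(x_m)\le K(mh)^{1+\gamma}\qquad(m=0,1,2,\dots),
$$
since we can then take $m=\lfloor t/h\rfloor$. We use induction on $m$. The case $m=0$ is trivial.

Let $m\ge1$ and $k=\lfloor m/2\rfloor$. Then $x_m=2x_k-b$, where $b=x$ if $m$ is even and $b=y$ if $m$ is odd. Let $w\in\Gamma$ be a point nearest to $x_k$. Since $b\in\Gamma$, we have $|w-b|\le2|x_k-b|\le2mh$. Moreover, $x_m$ is at distance $2\delta(x_k)$ from $2w-b$. The induction hypothesis and Lemma 2 give
$$
\begin{aligned}
\delta(x_m)&\le2\delta(x_k)+\delta(2w-b)\\
&\le2K(mh/2)^{1+\gamma}+C_1(2mh)^{1+\gamma}\\
&\le(2^{-\gamma}K+4C_1)(mh)^{1+\gamma}=K(mh)^{1+\gamma}.\qquad∎
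\end{aligned}
$$

### Step 3. One hole gives a Lipschitz graph

Fix any point of $\Gamma$ and take it as the origin.

**Lemma 4.** *There is $p\in\mathbb R^d$ with $\delta(p)>K|p|^{1+\gamma}$.*

This is the only place where we use Ahlfors regularity. Section 3 proves the lemma without it.

*Proof when $\Gamma$ is Ahlfors regular.* Suppose there is no such $p$. Let $r$ be small and put $\rho=Kr^{1+\gamma}\le r$. For every $p\in B(0,r)$, the ball $B(p,2\rho)$ contains a ball of radius $\rho$ centered on $\Gamma$. By Ahlfors regularity and Fubini's theorem,
$$
c\,r^{n+1}\rho^n\le\int_{B(0,r)}\mathcal H^n(\Gamma\cap B(p,2\rho))\,dp
\le|B(0,2\rho)|\,\mathcal H^n(\Gamma\cap B(0,3r))\le C\rho^{n+1}r^n,
$$
where $c,C>0$ depend also on the regularity constant. Thus $cr\le CKr^{1+\gamma}$, which is false for small $r$. ∎

**Lemma 5.** *After an orthogonal change of coordinates, there are $L,s>0$ and an $L$-Lipschitz function $f:\mathbb R^n\to\mathbb R$ with $f(0)=0$ such that*
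$$
\Omega\cap Z=\{z\in Z:z_d>f(z')\},\qquad\text{where } Z=\{|z'|<4s,\ |z_d|<8Ls\}.
$$

*Proof.* Take $p$ from Lemma 4 and rotate so that $p=te_d$ with $t>0$. Put $\eta=\delta(p)-Kt^{1+\gamma}>0$. Let $x,y\in\Gamma\cap B(0,\eta/6)$ be distinct, and let $e=(x-y)/|x-y|$. By Lemma 3,
$$
\delta(p)\le|p-x-te|+\delta(x+te)\le t|e_d-e|+|x|+|x-y|+Kt^{1+\gamma}.
$$
Since $|x|+|x-y|\le\eta/2$, it follows that $|e_d-e|\ge\eta/(2t)$. Exchanging $x$ and $y$ gives $|e_d+e|\ge\eta/(2t)$. The horizontal part $e'$ of the unit vector $e$ therefore satisfies
$$
|e'|=\tfrac12|e_d-e|\,|e_d+e|\ge\frac{\eta^2}{8t^2}=:\frac1L .
$$
Hence $|x_d-y_d|\le L|x'-y'|$. So $\Gamma\cap B(0,\eta/6)$ is contained in the graph of the $L$-Lipschitz function
$$
f(a)=\inf\{x_d+L|a-x'|:x\in\Gamma\cap B(0,\eta/6)\},
$$
and $f(0)=0$.

Choose $s$ so small that $Z\subset B(0,\eta/6)$. The two sets $Z^\pm=\{z\in Z:\pm(z_d-f(z'))>0\}$ are connected and miss $\Gamma$, so $u$ is constant on each. If the two constants were equal, then $|u(z)+u(-z)|=2$ for almost every small $z$, contradicting (S) at the origin as $r\to0$. Reversing the last coordinate if necessary, we have $u=\pm1$ on $Z^\pm$. Every point of the graph in $Z$ is a limit of points of both $Z^+$ and $Z^-$, so it lies in $\Gamma$. Thus $\Omega\cap Z=Z^+$. ∎

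### Step 4. Second differences

**Lemma 6.** *The function $f$ of Lemma 5 is $C^{1,\alpha}$ near $0$.*

*Proof.* In this proof constants may also depend on $L$. Write
$$
\Delta_af(b)=f(b+a)+f(b-a)-2f(b).
$$
Let $|b|<3s$ and $0<r\le s$, and put $x=(b,f(b))\in\Gamma$. If $z=(a,\tau)$ with $|a|<r$ and $|\tau|<Lr$, then $x\pm z\in Z$. For fixed $a$ and almost every such $\tau$, Lemma 5 gives
$$
u(x+z)+u(x-z)=\operatorname{sgn}(\tau-\tau_1)-\operatorname{sgn}(\tau-\tau_2),
$$
where $\tau_1=f(b+a)-f(b)$ and $\tau_2=f(b)-f(b-a)$. Both numbers lie in $(-Lr,Lr)$, so
$$
\int_{-Lr}^{Lr}|u(x+z)+u(x-z)|\,d\tau=2|\tau_1-\tau_2|=2|\Delta_af(b)| .
$$
Integrating in $a$ and using (S) with radius $(1+L)r$, we obtain
$$
\int_{|a|<r}|\Delta_af(b)|\,da\le Cr^{n+1+\alpha}.\tag{3}
$$

Fix an even smooth function $\phi$ supported in the unit ball of $\mathbb R^n$, with $\int\phi=1$. Let $\phi_r=r^{-n}\phi(\cdot/r)$ and $f_r=\phi_r*f$. Both $\phi_r$ and its Hessian $D^2\phi_r$ are even, and $\int D^2\phi_r=0$. Therefore
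$$
f_r(b)-f(b)=\frac12\int\phi_r(a)\,\Delta_af(b)\,da,\qquad
D^2f_r(b)=\frac12\int D^2\phi_r(a)\,\Delta_af(b)\,da .
$$
By (3),
$$
|f_r-f|\le Cr^{1+\alpha}\quad\text{and}\quad|D^2f_r|\le Cr^{\alpha-1}\qquad\text{on }\{|b|<3s\}.\tag{4}
$$

Let $g=f_r-f_{r/2}$. For $|b|<2s$ and any unit vector $\theta\in\mathbb R^n$, Taylor's formula and (4) give
$$
r|\nabla g(b)\cdot\theta|\le|g(b+r\theta)-g(b)|+r^2\sup_{B(0,3s)}|D^2g|\le Cr^{1+\alpha}.
$$
So $|\nabla f_r-\nabla f_{r/2}|\le Cr^\alpha$ on $\{|b|<2s\}$. Summing over the scales $2^{-k}r$ shows that $\nabla f_{2^{-k}r}$ converges uniformly on this ball. Hence $f$ is $C^1$ there, and $|\nabla f-\nabla f_r|\le Cr^\alpha$.

Finally, let $b_1,b_2\in B(0,s/2)$ be distinct and take $r=|b_1-b_2|$. By (4),
$$
|\nabla f(b_1)-\nabla f(b_2)|\le Cr^\alpha+|\nabla f_r(b_1)-\nabla f_r(b_2)|\le C|b_1-b_2|^\alpha .\qquad∎
$$

The origin was an arbitrary point of $\Gamma$, so Lemmas 5 and 6 show that $\Omega$ is of class $C^{1,\alpha}$. This completes the proof of Theorem A, and of its extension to $\alpha=1$. ∎

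## 3. Removing Ahlfors regularity

We now derive Lemma 4 from (S) alone. If the lemma fails, then $\Gamma$ is so dense near the origin that reflections of a small cube nearly tile the cube of twice its size. This carries the cancellation (2) from arbitrarily small scales up to a fixed scale.

*Proof of Lemma 4 in general.* Suppose that
$$
\delta(p)\le K|p|^{1+\gamma}\qquad\text{for all }p\in\mathbb R^d.\tag{5}
$$
Fix $0<\rho\le1$, and let $v(z)$ be the mean of $u$ over $B(z,\rho)$. Let $Q_r=[-r,r]^d$, and let $A(r)$ be the mean of $|v|$ over $Q_r$. No constant below depends on $\rho$.

The function $v$ satisfies $|v|\le1$ and is $(C/\rho)$-Lipschitz. By (2), $|v|\le C\rho^\alpha$ on $\Gamma$. Hence $|v(z)|\le C\rho^\alpha+C\delta(z)/\rho$ for all $z$, and (5) gives
$$
A(\rho)\le C\rho^\gamma.\tag{6}
$$

We claim that
$$
A(2r)\le A(r)+Cr^\gamma\qquad(\rho\le r\le1).\tag{7}
$$
The cube $Q_{2r}$ is the union of the $2^d$ cubes $q+Q_r$ with $q\in\{-r,r\}^d$. Fix such a $q$, and let $y\in\Gamma$ be a point nearest to $q/2$. By (5), $|2y-q|\le Cr^{1+\gamma}$. So $q+Q_r$ and the reflected cube $2y-Q_r=2y+Q_r$ differ by a set of measure at most $Cr^{d+\gamma}$. Thus
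$$
\int_{q+Q_r}|v|\le\int_{Q_r}|v(2y-z)|\,dz+Cr^{d+\gamma}.
$$
Next, $v(z)+v(2y-z)$ is the mean of $u(w)+u(2y-w)$ over $w\in B(z,\rho)$. For $z\in Q_r$ this ball lies in $Q_{2r}$, and $Q_{2r}\subset B(y,Cr)$. Fubini's theorem and (S) at $y$ give
$$
\int_{Q_r}|v(z)+v(2y-z)|\,dz\le\int_{Q_{2r}}|u(w)+u(2y-w)|\,dw\le Cr^{d+\alpha}\le Cr^{d+\gamma}.
$$
Together these estimates yield $\int_{q+Q_r}|v|\le\int_{Q_r}|v|+Cr^{d+\gamma}$. Summing over $q$ and dividing by $|Q_{2r}|$ proves (7).

Now fix $0<R\le1$ and take $\rho=2^{-k}R$. By (6) and (7),
$$
A(R)\le C\sum_{j=0}^k(2^{-j}R)^\gamma\le CR^\gamma,
$$
with $C$ independent of $k$ and $R$. As $k\to\infty$, we have $v\to u$ in $L^1(Q_R)$. Since $|u|=1$, it follows that $1\le CR^\gamma$. This is false for small $R$. ∎

*Proof of Theorem B.* Lemma 1 gives (a) $\Rightarrow$ (b). Lemmas 2–6, with the proof of Lemma 4 just given, use only (S) and the openness of $\Omega$. They give (b) $\Rightarrow$ (c). When $\partial\Omega$ is compact, (c) $\Rightarrow$ (a) is the easy direction in Section 2. ∎

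*Proof of Corollary C.* Since $\Omega^-\subset\mathbb R^d\setminus\overline{\Omega^+}$, we have $\varepsilon_{\Omega^+}\le\varepsilon$. By Theorem B, $\Omega^+$ is of class $C^{1,\alpha}$.

Let $x\in\partial\Omega^+$. Since $\varepsilon(x,r)\to0$ as $r\to0$, every small sphere centered at $x$ meets $\Omega^-$. Also $x\notin\Omega^-$, because $\Omega^-$ is open and disjoint from $\Omega^+$. Hence $x\in\partial\Omega^-$. Exchanging the roles of $\Omega^+$ and $\Omega^-$ finishes the proof. ∎

**Remark.** Let $a(x,r)$ be the spectral coefficient of [FTV1, FTV2], that is, the Friedland–Hayman deficit truncated at $1$. By [FTV2], $\varepsilon(x,r)^2\le C\,a(x,r)$ for disjoint open sets. So Corollary C applies whenever $a(x,r)\le Cr^{2\alpha}$ on $\partial\Omega^+\cup\partial\Omega^-$ for $0<r\le r_0$. This recovers the main theorem of [CET], with the exponent that was previously obtained by combining [CET] and [TW].

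## References

[C] E. Casey, *Quantitative control on the Carleson ε-function determines regularity*, arXiv:2410.18422.

[CET] E. Casey, M. Engelstein and T. Toro, *Characterizing higher-dimensional Hölder domains via spherical geometric functions*, arXiv:2610.13866.

[CTV] E. Casey, X. Tolsa and M. Villa, *Quantitative Carleson's conjecture for Ahlfors regular domains*, arXiv:2505.10666.

[DS] G. David and S. Semmes, *Singular integrals and rectifiable sets in $\mathbb R^n$: Beyond Lipschitz graphs*, Astérisque 193 (1991).

[FTV1] I. Fleschler, X. Tolsa and M. Villa, *Carleson's $\varepsilon^2$ conjecture in higher dimensions*, arXiv:2310.12316.

[FTV2] I. Fleschler, X. Tolsa and M. Villa, *Faber–Krahn inequalities, the Alt–Caffarelli–Friedman formula, and Carleson's $\varepsilon^2$ conjecture in higher dimensions*, arXiv preprint, 2023.

[JTV] B. Jaye, X. Tolsa and M. Villa, *A proof of Carleson's $\varepsilon^2$-conjecture*, Ann. of Math. 194 (2021); arXiv:1909.08581.

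[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[TW] X. Tolsa and T. Wang, *Characterization of $C^{1,\alpha}$-domains in terms of Carleson-type ε-coefficients*, arXiv:2610.20207.
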